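\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=35mm,bottom=35mm,left=30mm,right=30mm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title[Almost global stability for the Kirchhoff equation]{A Short Proof of Almost Global Stability for the Kirchhoff Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xiang proved that most solutions of size $\eps$ of the Kirchhoff equation on an interval exist and are stable for times $\eps^{-r}$ in Sobolev spaces, and for times $e^{c|\ln\eps|^2/\ln|\ln\eps|}$ in Gevrey and analytic spaces. We give a short proof of both theorems. In suitable polar variables the equation is a polynomial system. We construct an approximate first integral for each mode by iterating one linear operator on scalar polynomials. No normal form transformation or rational vector field is used.
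\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study the equation of a clamped string proposed by Kirchhoff \cite{K1876},
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\pa_{tt}u-\Big(1+\int_0^\pi|\pa_xu|^2dx\Big)\pa_{xx}u=0,\quad x\in[0,\pi],\\
&u(t,0)=u(t,\pi)=0.
\end{aligned}\right.
\end{equation}
Analytic data give global solutions \cite{B40}, while in Sobolev spaces the general theory is local in time \cite{AP96}. Put $v=\pa_tu$, and let $u_a,v_a$, $a\geq1$, be the coefficients of $u,v$ in the basis $\sqrt{2/\pi}\sin ax$. Then \eqref{eq} reads
\begin{equation}\label{modes}
\dot u_a=v_a,\qquad \dot v_a=-c^2a^2u_a,\qquad c=\Big(1+\sum_{b\geq1}b^2u_b^2\Big)^{1/2}.
\end{equation}
The actions are $I_a=\frac12(au_a^2+a^{-1}v_a^2)$. For a nondecreasing sequence $w_a\geq1$, let $\mc P_w$ be the real Hilbert space with norm
\[
\|(u,v)\|_w^2=\sum_{a\geq1}w_a(a^3u_a^2+av_a^2)=2\sum_{a\geq1}w_aa^2I_a,
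\]
and let $B_w(R)$ be its open ball of radius $R$ about the origin. Let $\mu_g$ be the product Gaussian probability measure with formal density proportional to
\[
\exp\Big(-\sum_{a\geq1}a^2w_a(a^3u_a^2+av_a^2)\Big),
\]
and let $\mu$ be $\mu_g$ conditioned on $B_w(1)$.

The weight $w_a=a^{2s-2}$ gives $\mc P_w=H^{s+\frac12}\times H^{s-\frac12}$, where $\|u\|_s^2=\sum a^{2s}u_a^2$. In this case we prove the following.

\begin{theorem}\label{th1}
Let $r\geq1$ be an integer, $s\geq2500r^2$ and $w_a=a^{2s-2}$. There are $\eps_0\in(0,1)$ and an open set $\mc V_{r,s}\subset B_w(\eps_0)$ with the following properties for every $0<\eps\leq\eps_0$. The solution of \eqref{eq} with initial datum in $\mc V_{r,s}\cap B_w(\eps)$ exists in $\mc P_w$ for $|t|\leq\eps^{-r}$, and on this interval
\begin{equation}\label{rel}
|I_a(t)-I_a(0)|\leq\eps I_a(0)\qquad\text{for all }a\geq1.
\end{equation}
In particular,
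\begin{equation}\label{abs}
\|(u(t),v(t))\|_w^2\leq4\eps^2,\qquad \sup_{a\geq1}w_aa^2|I_a(t)-I_a(0)|\leq\eps^3.
\end{equation}
Furthermore, $\mu\big(\eps(u,v)\in\mc V_{r,s}\big)\geq1-\eps^{1/14}$.
\end{theorem}

The weight $w_a=e^{2\rho a^\theta}$ gives Gevrey spaces for $\theta<1$ and analytic spaces for $\theta=1$. Here the time is longer.

\begin{theorem}\label{th2}
Let $\rho>0$, $0<\theta\leq1$ and $w_a=e^{2\rho a^\theta}$. There are $\eps_0\in(0,1)$ and an open set $\mc V_{\rho,\theta}\subset B_w(\eps_0)$ with the following properties for every $0<\eps\leq\eps_0$. The solution of \eqref{eq} with initial datum in $\mc V_{\rho,\theta}\cap B_w(\eps)$ exists in $\mc P_w$ and satisfies \eqref{rel} and \eqref{abs} for
\begin{equation}\label{time}
|t|\leq T(\eps):=\eps^{-\frac{\theta|\ln\eps|}{10^4\ln|\ln\eps|}}.
\end{equation}
Furthermore, $\mu\big(\eps(u,v)\in\mc V_{\rho,\theta}\big)\geq1-\eps^{1/14}$.
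\end{theorem}

These statements contain Theorems 1.1 and 1.2 of Liu and Xiang \cite{LX25}, with the same spaces and measures. Their conclusion is \eqref{abs}, which follows from \eqref{rel} because $\sum w_aa^2I_a(0)<\eps^2/2$. In their second theorem, $15800(1+2/\theta)$ stands in place of $10^4/\theta$, and the measure bound is $1-\eps^{1/15}$. We do not treat the more general nonlinearities mentioned in a remark of \cite{LX25}.

For equations without external parameters, small divisors are controlled through the dependence of the frequencies on the initial actions. Bourgain \cite{B00} obtained arbitrary polynomial stability times for nonlinear Schr\"odinger equations in this way. Bernier, Faou and Gr\'ebert \cite{BFG20} introduced rational normal forms, which were later applied to generalized KdV and Benjamin--Ono equations \cite{BG21}. A time scale of the form \eqref{time} was reached for the Schr\"odinger--Poisson equation in \cite{BCGW24}.

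For the Kirchhoff equation on tori, Baldi and Haus \cite{BH20,BH22} proved lifespans of order $\eps^{-4}$ for all small data and $\eps^{-6}$ for non-resonant data. More recently, normal forms and integrability have been studied for the special Kirchhoff--Poho\v zaev nonlinearity \cite{HM26,BHMP26}. The only earlier proof of almost global stability for \eqref{eq} that we know is that of \cite{LX25}. It performs a resonant normal form to arbitrary order, then two special rational steps, then an iteration in a class of reversible rational vector fields whose denominators have to be counted and controlled. We replace all three stages by one linear recursion. There are four ingredients.

\textbf{(i) A polynomial system.} We use the diagonalization of \cite{BH20} and the time change used in \cite{LX25}. After passing to polar coordinates and dividing the actions by $c^3$, the equation becomes exactly the polynomial system \eqref{polar}.

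\textbf{(ii) First integrals.} We correct one action at a time by a scalar polynomial. Every error term is odd in the angles, so it has zero average and can be corrected again. The direct construction of integrals, with reversibility ensuring that it can be continued, is classical in finite dimension; see \cite{DGGS75,G88}.

\textbf{(iii) Constant small divisors.} As in \cite{B00,BC24}, we centre the actions at their initial values. The divisors are then numbers and are never differentiated. As in \cite{BFG20,LX25}, the frequencies include terms quadratic in the actions. Our non-resonance condition and its measure estimate are adapted from those papers.

\textbf{(iv) A weighted norm.} The resonant terms of second order can be as large as the smallest divisors. However, each of them changes the harmonic in a mode whose action appears in its coefficient. A suitable weight on the harmonics therefore makes these terms small, and they need no separate treatment.

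Section~\ref{s2} derives the polynomial system and its frequencies. Section~\ref{s3} solves the homological equation and constructs the integrals. Section~\ref{s4} contains the measure estimate, the stability argument and the proof of Theorem~\ref{th1}. Section~\ref{s5} deduces Theorem~\ref{th2} by another choice of parameters. The only result used without proof is local well-posedness. Throughout, $C$ and the constants in $O(\cdot)$ are absolute, and $\eps$ is smaller than an absolute constant.

\section{Polar variables and frequencies}\label{s2}

In this section we rewrite \eqref{modes} as a polynomial system and average it to second order. Fix an initial datum in $B_w(\eps)$ and set
\begin{equation}\label{xi}
\xi_a=\tfrac12a^2I_a(0),\qquad\text{so that}\qquad\sum_{a\geq1}w_a\xi_a<\eps^2/4.
\end{equation}

\subsection{The polynomial system}
By \cite{AP96}, each datum in $H^{\frac32}\times H^{\frac12}$ has a unique local solution, continuous with values in this space, and its existence time is bounded below in terms of the norm of the datum. So the solution continues as long as that norm stays bounded. We work on its maximal interval, and a prime denotes differentiation in $\tau=2\int_0^tc\,dt$.

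\begin{lemma}\label{lepolar}
One has $1\leq c^2\leq1+2\eps^2$. There are real $C^1$ functions $\vp_a,y_a$ such that, with $J_a=\xi_a(1+y_a)$,
\begin{equation}\label{polar}
\vp_a'=a+\beta\sin\vp_a,\qquad y_a'=\beta(3-\cos\vp_a)(1+y_a),\qquad \beta=\sum_{b\geq1}J_b\sin\vp_b.
\end{equation}
The function $\beta$ is continuous, and uniformly in $a$ and $t$,
\begin{equation}\label{compare}
I_a=\big(1+O(\eps^2)\big)(1+y_a)I_a(0),\qquad y_a(0)=O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
The energy $\sum v_a^2+(c^2-1)+\frac12(c^2-1)^2$ is conserved and is initially at most $2\eps^2$. This bounds $c$. Put $z_a=c^{1/2}au_a-\ii c^{-1/2}v_a$. By \eqref{modes},
\[
\dot z_a=\ii acz_a+\frac{\dot c}{2c}\bar z_a,\qquad c\dot c=\sum_bb^2u_bv_b=-\frac12\sum_bb\operatorname{Im}z_b^2,
\]
where the series converge locally uniformly in time. With $\beta:=(4c^3)^{-1}\sum_bb\operatorname{Im}z_b^2$, these identities become
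\[
z_a'=\tfrac12(\ii az_a-\beta\bar z_a),\qquad c'/c=-\beta.
\]
If $\xi_a>0$, then $z_a$ never vanishes. Define $J_a>0$ and $\vp_a$ by $J_ae^{\ii\vp_a}=az_a^2/(4c^3)$, and put $y_a=J_a/\xi_a-1$. Then
\[
(\ln J_a+\ii\vp_a)'=\ii a-\beta e^{-\ii\vp_a}+3\beta,
\]
which gives \eqref{polar}. Since $J_a=a^3u_a^2/(4c^2)+av_a^2/(4c^4)$, we also get \eqref{compare}. If $\xi_a=0$, then $z_a\equiv0$, and we define $\vp_a,y_a$ by solving the two equations in \eqref{polar} with zero initial values.
\end{proof}

\subsection{Second order averaging}
Fix integers $N,a_*\geq1$ and let $A=\{1,\dots,N\}\cup\{a_*\}$. The mode $a_*$ is the one whose action we want to control; it may be larger than $N$. A \emph{polynomial} is a finite sum
\[
f=\sum_{k\in\mathbb Z^A}\ \sum_{\alpha\in\mathbb Z_{\geq0}^A}f_{k,\alpha}e^{\ii k\cdot\vp}y^\alpha.
\]
We call $k$ the \emph{harmonic} of the monomial $e^{\ii k\cdot\vp}y^\alpha$ and $\max\{|k|,|\alpha|\}$ its \emph{degree}, where $|\cdot|$ is the $\ell^1$ norm. We write $e_a$ for the unit vectors. A harmonic is \emph{resonant} if $\Delta_k:=\sum_aak_a=0$. Note that
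\begin{equation}\label{three}
k\neq0,\quad\Delta_k=0\quad\Longrightarrow\quad|k|\geq3.
\end{equation}
Let $\Pi$ be the projection onto the monomials with resonant harmonic. Put
\begin{gather*}
L=\sum_{a\in A}a\pa_{\vp_a},\qquad V=\sum_{a\in A}\big(\sin\vp_a\,\pa_{\vp_a}+(3-\cos\vp_a)(1+y_a)\pa_{y_a}\big),\\
\beta_N=\sum_{b\leq N}J_b\sin\vp_b,\qquad P=\beta_NV,\qquad X=L+P,
\end{gather*}
where $J_b$ stands for the polynomial $\xi_b(1+y_b)$. Along the solution, every polynomial satisfies
\begin{equation}\label{chain}
f'=Xf+(\beta-\beta_N)Vf.
\end{equation}
Let $L^{-1}$ divide non-resonant monomials by $\ii\Delta_k$ and annihilate resonant ones, so that $LL^{-1}=1-\Pi$. The words \emph{even} and \emph{odd} refer to $\vp\mapsto-\vp$. The operators $L$, $L^{-1}$, $P$ exchange even and odd polynomials, while $\Pi$ and $V$ preserve parity.

\begin{lemma}\label{leavg}
On resonant polynomials,
\begin{equation}\label{avg}
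\Pi(P-PL^{-1}P)=\sum_{a\in A}\omega_a(J)\pa_{\vp_a}+Y,
\end{equation}
where
\begin{align}
\omega_a(J)&=\tfrac12J_a\mathbf 1_{a\leq N}+\sum_{b,d\leq N}\nu_{abd}J_bJ_d,\label{omega}\\
Y&=\sum_{a\in A}\sum_{b,d\leq N}J_bJ_d\big(g_{abd}\,\pa_{\vp_a}+(1+y_a)h_{abd}\,\pa_{y_a}\big),\notag
\end{align}
and the following holds.
\begin{enumerate}
\item[(i)] The real numbers $\nu_{abd}$ depend only on $a,b,d$. They satisfy $|\nu_{abd}|\leq C$, and $\nu_{abb}=\frac{a}{4(b^2-a^2)}$ for $b\neq a$.
\item[(ii)] $g_{abd}$ and $h_{abd}$ are trigonometric polynomials in $\vp$ whose coefficients have $\ell^1$ norm at most $C$. Each of their harmonics $m$ has $m_b\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $P=\sum_jP_j$, where the vector field $P_j$ keeps those harmonics $m$ in the coefficients of $P$ for which $\Delta_m=j$. These harmonics have $|m|\leq2$. By \eqref{three}, $P_0$ is the average of $P$ over the angles, namely $\frac12\sum_{a\leq N}J_a\pa_{\vp_a}$. On resonant polynomials, $\Pi P=P_0$, and $\Pi PL^{-1}P$ coincides with
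\[
Z:=\sum_{j\neq0}\frac{P_{-j}P_j}{\ii j}=\sum_{j>0}\frac{P_{-j}P_j-P_jP_{-j}}{\ii j}.
\]
As a sum of commutators, $Z$ is a vector field. Its components are $Z\vp_a=\Pi PL^{-1}(P\vp_a)$ and $Zy_a=\Pi PL^{-1}(Py_a)$. Since $VJ_b=(3-\cos\vp_b)J_b$, they equal $\sum_{b,d}J_bJ_d\,G_{abd}$ and $(1+y_a)\sum_{b,d}J_bJ_d\,H_{abd}$, where
\begin{align*}
G_{abd}&=\Pi\big[\sin\vp_d\,(V+3-\cos\vp_b)L^{-1}(\sin\vp_b\sin\vp_a)\big],\\
H_{abd}&=\Pi\big[\sin\vp_d\,(V+6-\cos\vp_a-\cos\vp_b)L^{-1}\big(\sin\vp_b\,(3-\cos\vp_a)\big)\big].
\end{align*}
These are real trigonometric polynomials. Their coefficients have $\ell^1$ norm at most $C$, because $L^{-1}$ divides by nonzero integers. Let $-\nu_{abd}$ be the average of $G_{abd}$, and put $g_{abd}=-G_{abd}-\nu_{abd}$ and $h_{abd}=-H_{abd}$. Then \eqref{avg} holds.

Both $g_{abd}$ and $h_{abd}$ have zero average, the latter because it is odd. Each of their harmonics $m$ is the sum of $\pm e_b$ and at most three further signed unit vectors. If $m_b=0$, two of these vectors cancel and $|m|\leq2$, contradicting \eqref{three}. This proves (ii).

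Finally, for $b\neq a$,
\[
L^{-1}(\sin\vp_b\sin\vp_a)=\frac{\sin(\vp_a-\vp_b)}{2(a-b)}-\frac{\sin(\vp_a+\vp_b)}{2(a+b)}.
\]
This function has zero average in $\vp_a$. Hence only the term $\sin\vp_a\,\pa_{\vp_a}$ of $V$ contributes to the average of $G_{abb}$, which is
\[
\frac1{8(a-b)}+\frac1{8(a+b)}=\frac{a}{4(a^2-b^2)}.\qedhere
\]
\end{proof}

Formula \eqref{omega} defines $\omega_a$ for all $a\geq1$, independently of the choice of $a_*$.

\section{Small divisors and approximate integrals}\label{s3}

In this section we first state the non-resonance condition. Then we solve the homological equation up to a smaller error, and iterate.

\subsection{Small divisors and norms}
Set
\[
\delta=\eps^{1/3},\qquad\gamma=\eps^{1/5}.
\]
Let $n\geq1$ be the number of steps and put $K=6n$. We call $(n,N)$ \emph{admissible} if
\begin{equation}\label{adm}
K\leq N,\qquad(2N)^{80K}\leq\eps^{-1},\qquad w_K\leq\eps^{-1/400},\qquad w_N\geq\eps^{-n/8}.
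\end{equation}
We assume this from now on. In particular $K\leq|\ln\eps|$.

Let $\mc K$ be the set of integer sequences $k\neq0$ with $\Delta_k=0$, $|k|\leq K$, and at most one nonzero entry of index larger than $N$. That index is at most $KN$, so $\mc K$ is finite. For any harmonic $k$, define
\[
\sigma_k=\max\big(\{\eps^2\}\cup\{w_a^{-1}:k_a\neq0\}\big)\in[\delta^6,1].
\]
Let $\mc U_\eps$ be the open set of initial data such that $\eps^{11/10}<\|(u,v)\|_w<\eps$ and
\begin{equation}\label{nr}
|k\cdot\omega(\xi)|>\gamma\eps^2\sigma_k\qquad\text{for all }k\in\mc K.
\end{equation}

We use two norms on polynomials:
\[
|f|_\delta=\sum_{k,\alpha}|f_{k,\alpha}|\delta^{|\alpha|},\qquad|f|_*=\sum_{k,\alpha}|f_{k,\alpha}|\delta^{|\alpha|}\sigma_k^{-2/3}.
\]
The first is submultiplicative, is not increased by $\Pi$ or $L^{-1}$, and bounds $|f(\vp,y)|$ for real $\vp$ and $\max_a|y_a|\leq\delta$. The two are related by
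\begin{equation}\label{norms}
|f|_\delta\leq|f|_*\leq\delta^{-4}|f|_\delta.
\end{equation}
By \eqref{xi}, $\sum_{b\leq N}w_b|J_b|_\delta\leq\eps^2=\delta^6$. If $f$ has degree at most $p$, then
\[
\sum_{a\in A}\big(|\pa_{\vp_a}f|_\delta+|\pa_{y_a}f|_\delta\big)\leq2p\delta^{-1}|f|_\delta,
\]
and therefore
\begin{equation}\label{P}
|Vf|_\delta\leq Cp\delta^{-1}|f|_\delta,\qquad|Pf|_\delta\leq Cp\delta^5|f|_\delta.
\end{equation}
Also, $P$ raises $|k|$ by at most two and $|\alpha|$ by at most one.

The goal of this section is the following result.

\begin{theorem}\label{thint}
Let the initial datum belong to $\mc U_\eps$. For every $a_*\geq1$ there is a polynomial $F$ of degree at most $K$ such that
\[
|F-y_{a_*}|_\delta\leq C\eps^{17/15},\qquad|XF|_\delta\leq C\eps^{3+n/8}.
\]
\end{theorem}

\subsection{The homological equation}
Put
\[
W=1-L^{-1}P+(L^{-1}P)^2,\qquad\Lambda=\sum_{a\in A}\omega_a(\xi)\pa_{\vp_a}.
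\]
The operator $W$ preserves parity, and $\Lambda$ multiplies a monomial with harmonic $k$ by the constant $\ii k\cdot\omega(\xi)$. If $f$ is resonant, then $Lf=0$, and $LL^{-1}=1-\Pi$ gives
\[
XWf=\Pi(P-PL^{-1}P)f+P(L^{-1}P)^2f.
\]
By Lemma~\ref{leavg}, this means that for resonant $f$,
\begin{equation}\label{XW}
XWf=\Lambda f+Ef,\qquad E:=\sum_{a\in A}\big(\omega_a(J)-\omega_a(\xi)\big)\pa_{\vp_a}+Y+P(L^{-1}P)^2.
\end{equation}
The next lemma shows that $E$ is small compared with the divisors in \eqref{nr}.

\begin{lemma}\label{leE}
If $f$ is a resonant monomial with harmonic $k$ and degree at most $K$, then
\begin{equation}\label{E}
|Ef|_*\leq CK^3\delta\,\eps^2\sigma_k|f|_*.
\end{equation}
Moreover, $|Ey_{a_*}|_*\leq C\delta^{12}$.
\end{lemma}

\begin{proof}
We estimate the three terms of $E$, using $|f|_\delta=\sigma_k^{2/3}|f|_*$ and $\delta\eps^2=\delta^7$.

The first term does not change the harmonic. If $k_a\neq0$, then $\xi_a\leq\eps^2/w_a\leq\eps^2\sigma_k$, so
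\[
|\omega_a(J)-\omega_a(\xi)|_\delta\leq C\delta(\xi_a+\eps^4)\leq C\delta\eps^2\sigma_k.
\]
Summing with the factors $|k_a|$ gives \eqref{E} for this term.

A monomial in the part of $Yf$ with indices $a,b,d$ has harmonic $k'=k+m$ with $m_b\neq0$. Thus $k_b\neq0$ or $k'_b\neq0$. So one of $\sigma_k,\sigma_{k'}$ is at least $w_b^{-1}$, and both are at least $\delta^6$. In either case
\[
\sigma_k^{1/3}\sigma_{k'}^{2/3}\geq w_b^{-1/3}\delta^4\geq w_b^{-1}\delta^4.
\]
Consequently,
\[
|Yf|_*\leq CK\delta^{-1}|f|_\delta\sum_{b,d\leq N}\xi_b\xi_d\,w_b\delta^{-4}\sigma_k^{1/3}\leq CK\delta^7\sigma_k|f|_*.
\]

For the third term, \eqref{norms}, \eqref{P} and $\sigma_k^{-1/3}\leq\delta^{-2}$ give
\[
|P(L^{-1}P)^2f|_*\leq CK^3\delta^{11}|f|_\delta\leq CK^3\delta^9\sigma_k|f|_*.
\]
This proves \eqref{E}.

For $a=a_*$ we have $Ey_a=(1+y_a)\sum_{b,d}J_bJ_dh_{abd}+P(L^{-1}P)^2y_a$. Each harmonic $m$ of $h_{abd}$ satisfies $\sigma_m^{-2/3}\leq w_b$, so the first part has $|\cdot|_*$ norm at most $C\eps^4=C\delta^{12}$. The second involves only bounded degrees, so its norm is at most $C\delta^{-4}\delta^{15}|y_a|_\delta=C\delta^{12}$.
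\end{proof}

\begin{lemma}\label{lehom}
Assume \eqref{nr}, and let $R$ be an odd polynomial of degree $p\leq K$. There are a polynomial $S$ and an odd polynomial $R^+$, both of degree at most $p+6$, such that
\[
XS=R-R^+,\qquad|S|_\delta\leq C\gamma^{-1}\delta^{-8}|R|_*,\qquad|R^+|_*\leq\eps^{1/8}|R|_*.
\]
\end{lemma}

\begin{proof}
Since $R$ is odd, it has no monomial with harmonic $0$. Hence every harmonic of $\Pi R$ lies in $\mc K$, and $f=\Lambda^{-1}\Pi R$ is a well defined even resonant polynomial. Put
\[
S=L^{-1}R+Wf,\qquad R^+=-PL^{-1}R-Ef.
\]
By \eqref{XW}, $XS=(1-\Pi)R+PL^{-1}R+\Pi R+Ef=R-R^+$. Since $S$ is even, $R^+$ is odd. The bound on the degrees holds because $P$ is applied at most three times.

By \eqref{norms} and \eqref{P}, $|PL^{-1}R|_*\leq CK\delta|R|_*$. Applying \eqref{E} and \eqref{nr} to each monomial of $f$, we get $|Ef|_*\leq CK^3\delta\gamma^{-1}|R|_*$. As $\delta\gamma^{-1}=\eps^{2/15}$ and $K\leq|\ln\eps|$, the estimate of $R^+$ follows.

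Finally, \eqref{nr} and $\sigma_k^{-1}\leq\delta^{-2}\sigma_k^{-2/3}$ give $|f|_\delta\leq\gamma^{-1}\delta^{-8}|R|_*$, while \eqref{P} gives $|Wf|_\delta\leq2|f|_\delta$. This proves the estimate of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thint}]
The polynomial $y_{a_*}$ is even and resonant, and $\Lambda y_{a_*}=0$. So $R_1:=XWy_{a_*}=Ey_{a_*}$ is odd and has degree at most $6$. By Lemma~\ref{leE}, $|R_1|_*\leq C\delta^{12}$. For $j=1,\dots,n-1$, apply Lemma~\ref{lehom} to $R_j$, and call the resulting polynomials $S_j$ and $R_{j+1}$. Their degrees are at most $6(j+1)\leq K$, and $|R_j|_*\leq\eps^{(j-1)/8}|R_1|_*$. Set
\[
F=Wy_{a_*}-\sum_{j=1}^{n-1}S_j.
\]
Then $XF=R_n$, which has the required size since $\delta^{12}=\eps^4$. By \eqref{P} and the bound on $S_j$,
\[
|F-y_{a_*}|_\delta\leq C\delta^6+C\gamma^{-1}\delta^4\sum_{j\geq0}\eps^{j/8}\leq C\eps^{17/15}.\qedhere
\]
\end{proof}

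\section{Proof of Theorem \ref{th1}}\label{s4}

We first estimate the measure of $\mc U_\eps$ and then prove that its elements are stable. Both lemmas hold for any weight $w$ and any admissible pair $(n,N)$.

\subsection{Measure estimate}

\begin{lemma}\label{lemeas}
One has $\mu\big(\eps(u,v)\in\mc U_\eps\big)\geq1-\eps^{1/14}$.
\end{lemma}

\begin{proof}
Under $\mu_g$, the variables $x_a=a^2w_a(a^3u_a^2+av_a^2)$ are independent with density $e^{-x}\leq1$ on $(0,\infty)$. The ball $B_w(1)$ is the event $\sum a^{-2}x_a<1$. Its probability does not depend on $w$. It is positive, because a far tail of the series is below $\frac12$ with positive probability, and independently so is the remaining finite sum. Thus $\mu\leq C\mu_g$.

The datum $\eps(u,v)$ has $\xi_a=\eps^2x_a/(4a^2w_a)$. Inside $B_w(1)$, the condition on its norm can fail only if $x_1\leq\gamma$, an event of probability at most $\gamma$. Now fix $k\in\mc K$. We bound the $\mu_g$-measure of the subset of $B_w(1)$ where \eqref{nr} fails, by varying one variable $x_b$ with all others fixed.

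\emph{Case 1: $\sigma_k>\eps^2$.} Then $\sigma_k=w_b^{-1}$, where $b$ is the smallest index with $k_b\neq0$. Since $k$ has at least two nonzero entries, $b\leq N$. By \eqref{omega}, inside the ball
\[
|\pa_{\xi_b}(k\cdot\omega)|\geq\tfrac12-CK\eps^2\geq\tfrac14.
\]
The values of $x_b$ allowed by the ball form an interval. Those violating \eqref{nr} therefore have length at most $32N^2\gamma$.

\emph{Case 2: $\sigma_k=\eps^2$.} If $k_a\neq0$, then $w_a\geq\eps^{-2}>w_K$, so $a>K$. The rational function
\[
q(x)=\sum_{a:\,k_a\neq0}\frac{ak_a}{a^2-x}
\]
has distinct poles with nonzero residues, and its numerator has degree less than $K$. Hence $q(b^2)\neq0$ for some integer $1\leq b\leq K\leq N$. This value is a nonzero integer divided by $\prod_{k_a\neq0}(a^2-b^2)$. One index in this product is at most $KN$ and the others are at most $N$, so $|q(b^2)|\geq K^{-2}N^{-2K}$.

By Lemma~\ref{leavg}(i), the coefficient of $\xi_b^2$ in $k\cdot\omega$ is $-q(b^2)/4$. Thus $k\cdot\omega$ is a quadratic polynomial in $x_b$ whose leading coefficient has modulus at least $\eps^4/(64K^6w_K^2N^{2K})$. If $|k\cdot\omega|\leq\gamma\eps^4$, then $x_b$ lies within $8K^3w_KN^K\sqrt\gamma$ of one of its two complex roots.

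In both cases the measure is at most $32K^3w_KN^K\sqrt\gamma$. There are at most $(2N+1)^K$ choices for the first $N$ entries of $k$. Given these, the relation $\Delta_k=0$ leaves at most $K$ choices for the remaining nonzero entry and its index, if there is one. So $\#\mc K\leq K(3N)^K$. Since $K^43^K\leq C4^K$, the total excluded $\mu$-measure is at most
\[
C(2N)^{2K}w_K\sqrt\gamma\leq C\eps^{-\frac1{40}-\frac1{400}+\frac1{10}}=C\eps^{29/400}\leq\eps^{1/14},
\]
by \eqref{adm}.
\end{proof}

\subsection{Long time stability}

\begin{lemma}\label{lestab}
The solution with initial datum in $\mc U_\eps$ exists in $\mc P_w$ for $|t|\leq\eps^{-n/8}$. On this interval, $|I_a(t)-I_a(0)|\leq\eps^{11/10}I_a(0)$ for all $a\geq1$.
\end{lemma}

\begin{proof}
Let $M(\tau)=\sup_a|y_a(\tau)|$. Then $M(0)=O(\eps^2)$. The function $M$ is finite and continuous, since $|(\ln(1+y_a))'|\leq4|\beta|$ for all $a$.

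Consider an interval containing $0$ on which the solution exists, $|\tau|\leq3\eps^{-n/8}$ and $M\leq\delta$. There, by \eqref{xi} and \eqref{adm},
\[
|\beta-\beta_N|\leq2\sum_{b>N}\xi_b\leq\eps^2/w_N\leq\eps^{2+n/8}.
\]
Fix any $a_*$, and let $F$ be given by Theorem~\ref{thint}. As $|F|_\delta\leq2\delta$, \eqref{P} gives $|VF|_\delta\leq CK$. Hence $|F'|\leq CK\eps^{2+n/8}$ by \eqref{chain}. Integrating, we obtain
\[
|y_{a_*}(\tau)|\leq|y_{a_*}(0)|+2|F-y_{a_*}|_\delta+CK\eps^2\leq C\eps^{17/15}.
\]
The constant does not depend on $a_*$, so $M\leq C\eps^{17/15}<\delta$ on the interval.

Since $|\tau|\leq3|t|$, continuity shows that this bound holds at all times $|t|\leq\eps^{-n/8}$ at which the solution exists. By \eqref{compare} and $\frac{17}{15}>\frac{11}{10}$, the stated estimate of the actions holds at those times. It bounds the $H^{\frac32}\times H^{\frac12}$ norm, so the solution exists on the whole interval. Continuity with values in $\mc P_w$ follows from $I_a(t)\leq2I_a(0)$ by dominated convergence.
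\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Take $n=9r$, so that $K=54r$, and $N=\lfloor\frac12\eps^{-1/(80K)}\rfloor$. The first three conditions in \eqref{adm} hold when $\eps$ is small in terms of $r,s$. So does the fourth, because $w_N=N^{2s-2}$ and
\[
\frac{2s-2}{80K}\geq\frac{5000r^2-2}{4320r}>\frac{9r}{8}.
\]
Choose $\eps_0$ so that these conditions and both lemmas hold for all $\eps\leq\eps_0$, and put
\[
\mc V_{r,s}=\bigcup_{0<\eta\leq\eps_0}\mc U_\eta.
\]
This is an open subset of $B_w(\eps_0)$. It contains $\mc U_\eps$, so Lemma~\ref{lemeas} gives the measure estimate. A datum in $\mc V_{r,s}\cap B_w(\eps)$ lies in some $\mc U_\eta$, and the lower bound on its norm forces $\eta^{11/10}<\eps$. Lemma~\ref{lestab}, applied with $\eta$, gives existence and \eqref{rel} for $|t|\leq\eta^{-9r/8}$. Since $\eta^{-9r/8}\geq\eta^{-11r/10}\geq\eps^{-r}$, the proof is complete.
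\end{proof}

\section{Gevrey and analytic spaces}\label{s5}

The constants in Lemmas~\ref{lemeas} and~\ref{lestab} do not depend on $n$, so we may let $n$ grow as $\eps\to0$.

\begin{proof}[Proof of Theorem~\ref{th2}]
Write $\ell=|\ln\eps|$ and take
\[
n=\Big\lfloor\frac{\theta\ell}{1000\ln\ell}\Big\rfloor,\qquad N=\lceil\ell^{2/\theta}\rceil.
\]
As $\eps\to0$, we have $n\to\infty$, $K=o(\ell)$, and
\[
80K\ln(2N)=(0.96+o(1))\ell,\qquad\ln w_K\leq2\rho K=o(\ell),\qquad\ln w_N\geq2\rho\ell^2\geq n\ell/8.
\]
Thus $(n,N)$ is admissible for small $\eps$. Moreover, the function $T$ in \eqref{time} is decreasing near $0$, and for small $\eps$,
\begin{equation}\label{last}
\ln\big(\eps^{-n/8}\big)=(1.25+o(1))\frac{\theta\ell^2}{10^4\ln\ell}\geq\frac{1.21\,\theta\ell^2}{10^4\ln\ell}\geq\ln T(\eps^{11/10}).
\end{equation}
Choose $\eps_0$ accordingly and put $\mc V_{\rho,\theta}=\bigcup_{0<\eta\leq\eps_0}\mc U_\eta$. The measure estimate is Lemma~\ref{lemeas}. A datum in $\mc V_{\rho,\theta}\cap B_w(\eps)$ lies in some $\mc U_\eta$ with $\eta^{11/10}<\eps$. Lemma~\ref{lestab} and \eqref{last}, both applied with $\eta$, give existence and \eqref{rel} up to the time $T(\eta^{11/10})\geq T(\eps)$.
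\end{proof}

\end{document}
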